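\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\mathrm d}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\lsp}{lsp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ind}{ind}

\title[Spectral rigidity without a trace formula]{Spectral rigidity in spherical symmetry without a trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give elementary proofs of the two rigidity theorems of de Hoop, Ilmavirta and Katsnelson for radial wave speeds on a ball or an annulus. An isospectral deformation preserves the eigenvalues of each angular order separately. Counting these eigenvalues gives an Abel integral, which determines the wave speed under the Herglotz condition. This proves rigidity of the Neumann spectrum in every dimension, for continuous deformations of continuous speeds, with no hypothesis on conjugate points or on the length spectrum. Rigidity of the length spectrum follows by applying Sard's theorem to the same Abel integral.
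\end{abstract}

\maketitle

\section{Introduction}

We show that the spectral rigidity theorem of de Hoop, Ilmavirta and Katsnelson~\cite{HIK} follows from the min-max principle and Abel inversion. Their proof first recovers lengths of periodic rays from the singularities of the wave trace, and then shows that these lengths are rigid. We treat the eigenvalues directly, which removes the generic hypotheses from the theorem. We also give a short independent proof of their length spectral rigidity theorem.

Throughout, $n\geq2$, $0\leq R<1$, and $M=\{x\in\R^n;R\leq\abs{x}\leq1\}$. A wave speed $c\colon[R,1]\to(0,\infty)$ defines the metric $c(\abs{x})^{-2}\der x^2$ on $M$. We write
\[
\rho(r)=r/c(r).
\]
The \emph{Herglotz condition} is that $\rho'>0$ on $[R,1]$.

A broken ray is a unit speed geodesic continued by reflection at the boundary. The lengths of the periodic ones form the set $\lsp'(c)$, and the lengths of those that do not reflect at an inner boundary form $\lsp(c)$. For $R<r<1$, let $\gamma_r$ be the geodesic with both ends on the outer boundary whose deepest point has radius $r$; it is unique up to rotation. The \emph{countable conjugacy condition} says that the ends of $\gamma_r$ are conjugate along it for at most countably many $r$.

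By $\spec(c)$ we mean the set of Neumann eigenvalues of the Laplace--Beltrami operator $-c^n\nabla\cdot c^{2-n}\nabla$. These are the min-max values of
\begin{equation}\label{eq:rayleigh}
\frac{\int_M\abs{\nabla v}^2c^{2-n}\,\der x}{\int_Mv^2c^{-n}\,\der x},
\qquad v\in H^1(M)\setminus\{0\},
\end{equation}
so they are defined whenever $c$ is continuous. We will not need their multiplicities.

The closest earlier works are~\cite{HIK} and its extension to layered media~\cite{HIK2}. Both use a trace formula, and we know of no proof that avoids one. Our tools are classical. Abel inversion for a radial speed goes back to Herglotz and Wiechert~\cite{Her,WZ}. It is also known that eigenvalues \emph{labelled by angular order} determine a radial profile through their asymptotics; see Brodskii and Levshin~\cite{BL} in seismology, and B\'erard~\cite{Ber}, Gurarie~\cite{Gur} and~\cite{Zel,CdV,DMS} for surfaces of revolution. Carlson and Shubin~\cite{CS} use the spectra of separate angular orders to study rigidity of radial Schr\"odinger operators. Our observation is that along a deformation the labels come for free, and that the leading term of the eigenvalue count then suffices. For the length spectrum we borrow from convex billiards the use of extremal orbits together with Sard's theorem~\cite{Sib,DKW}. The description of periodic rays by one generating function is standard for integrable flows; see~\cite{AM} for a recent application to spheres of revolution.

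We prove the following two theorems. In both, $c_\tau$ is a family of wave speeds indexed by $\tau\in(-\eps,\eps)$.

\begin{theorem}\label{thm:lsp}
Suppose that $(\tau,r)\mapsto c_\tau(r)$ is $C^1$, and that each $c_\tau$ is $C^{1,1}$ (with $c_\tau'(0)=0$ if $R=0$) and satisfies the Herglotz and countable conjugacy conditions. If either $\lsp(c_\tau)$ or $\lsp'(c_\tau)$ is independent of $\tau$, then so is $c_\tau$.
\end{theorem}

\begin{theorem}\label{thm:spec}
Suppose that $(\tau,r)\mapsto c_\tau(r)$ is continuous and that $r/c_\tau(r)$ is strictly increasing in $r$ for each $\tau$. If $\spec(c_\tau)$ is independent of $\tau$, then so is $c_\tau$.
\end{theorem}

Theorem~\ref{thm:lsp} is~\cite[theorem~1.1]{HIK}, with the $C^1$ dependence on $\tau$ spelled out as in~\cite{HIK2}. Theorem~\ref{thm:spec} contains~\cite[theorem~1.2]{HIK}. That theorem also assumes $n=3$, smooth metrics, $C^1$ dependence on $\tau$, equal multiplicities, the countable conjugacy condition, and a non-degenerate length spectrum.

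\begin{remark}
The proofs also cover the versions in~\cite{HIK} for unions of spectra and for toroidal modes; see remarks~\ref{rmk:union} and~\ref{rmk:toroidal}. The trace formula of~\cite{HIK} is of independent interest, and we neither use nor reprove it.
\end{remark}

Everything rests on three properties of the \emph{radial action}
\begin{equation}\label{eq:A}
A(p)=\int_R^1\bigl(\rho(r)^2-p^2\bigr)_+^{1/2}\,\frac{\der r}{r},
\qquad p>0,
\end{equation}
where $x_+=\max(x,0)$:
\begin{itemize}
\item It determines the wave speed (lemma~\ref{lma:abel}).
\item It counts the eigenvalues of a large angular order (proposition~\ref{prop:count}).
\item The critical values of $2qA(p)+2\pi mp$, for coprime positive integers $m$ and $q$, are lengths of periodic broken rays (lemma~\ref{lma:periodic}).
\end{itemize}

\subsection*{Outline of the proof}

A continuous function on an interval is constant if its range has no interior. For theorem~\ref{thm:spec} we apply this to the $j$th eigenvalue of angular order $l$. For theorem~\ref{thm:lsp} we apply it to an extreme value of $2qA_\tau(p)+2\pi mp$ over an interval of $p$. In both cases we find that the action does not move, and hence neither does the speed.

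In section~\ref{sec:prelim} we invert the action, relate it to geodesics, and state the counting formula. That formula is proved in section~\ref{sec:count}, and the theorems in section~\ref{sec:rigidity}. The whole proof of theorem~\ref{thm:spec} is contained in sections~\ref{sec:action}, \ref{sec:orders}, \ref{sec:count} and~\ref{sec:spec}, where no geodesic appears.

\section{Action, Geodesics and Eigenvalues}\label{sec:prelim}

From now on every wave speed is continuous and has strictly increasing~$\rho$. Objects associated with $c_\tau$ carry the subscript $\tau$.

\subsection{The radial action}\label{sec:action}

For $s>0$ let
\[
X(s)=\int_{\{\rho>s\}}\frac{\der r}{r}.
\]
This function is continuous. It satisfies $X(\rho(r))=-\log r$, is constant for $s\leq\rho(R)$, and vanishes for $s\geq\rho(1)$. Since $(\rho^2-p^2)_+^{1/2}$ is the length of the interval $\{y>0;p^2+y^2<\rho^2\}$, Fubini's theorem gives
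\begin{equation}\label{eq:AX}
A(p)=\int_0^\infty X\bigl(\sqrt{p^2+y^2}\bigr)\,\der y.
\end{equation}

\begin{lemma}\label{lma:abel}
Let $c$ and $\tilde c$ be wave speeds and let $R<r<1$. If their actions agree on $[\rho(r),\infty)$, then $\tilde c(r)=c(r)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:AX} and polar coordinates in the quadrant $y,z>0$,
\begin{align*}
\int_0^\infty A\bigl(\sqrt{p^2+z^2}\bigr)\,\der z
&=\int_0^\infty\!\!\int_0^\infty X\bigl(\sqrt{p^2+y^2+z^2}\bigr)\,\der y\,\der z\\
&=\frac\pi2\int_p^\infty X(s)\,s\,\der s.
\end{align*}
The left-hand side is the same for both speeds when $p\geq\rho(r)$. Taking the right derivative at $p=\rho(r)$ gives $\tilde X(\rho(r))=X(\rho(r))=-\log r$. But $\tilde X$ takes this value only at $\tilde\rho(r)$, so $\tilde\rho(r)=\rho(r)$.
\end{proof}

\subsection{Geodesics in terms of the action}\label{sec:geodesics}

In this subsection the speeds are as in theorem~\ref{thm:lsp}. A broken ray stays in a plane through the origin. With $t=\log r$, the metric of that plane is $\rho^2(\der t^2+\der\theta^2)$. The angular momentum $p=\rho^2\dot\theta$ is conserved, also at reflections, and we orient the plane so that $p\geq0$. Radial rays have $p=0$, and all others have $0<p<\rho(1)$.

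Between reflections the radial momentum $\xi=\rho^2\dot t$ satisfies $\xi^2=\rho^2-p^2$ and $\dot\xi=r\rho'(r)/\rho(r)>0$. Thus a non-radial ray descends from the outer boundary until it turns at $\rho=p$ or reflects at $r=R$, and then returns symmetrically. It misses the inner boundary if $p>\rho(R)$. One such arc has angular span $2\alpha(p)$ and length $2L(p)$, where
\[
\alpha(p)=\int_{\{\rho>p\}}\frac{p}{\sqrt{\rho^2-p^2}}\,\frac{\der r}{r},
\qquad
L(p)=\int_{\{\rho>p\}}\frac{\rho^2}{\sqrt{\rho^2-p^2}}\,\frac{\der r}{r}.
\]

\begin{lemma}\label{lma:C1}
The function $(\tau,p)\mapsto A_\tau(p)$ is $C^1$ on $(-\eps,\eps)\times(0,\infty)$, and for each $\tau$ we have
\begin{equation}\label{eq:generating}
A'(p)=-\alpha(p),\qquad L(p)=A(p)+p\alpha(p).
\end{equation}
\end{lemma}

\begin{proof}
Between the curves $s=\rho_\tau(R)$ and $s=\rho_\tau(1)$ we have $X_\tau(s)=-\log\rho_\tau^{-1}(s)$, and on either side of this region $X_\tau(s)$ is constant. By the Herglotz condition and the inverse function theorem, $X_\tau(s)$ is locally Lipschitz on $(-\eps,\eps)\times(0,\infty)$ and $C^1$ off the two curves. For a given $(\tau,p)$, the point $(\tau,\sqrt{p^2+y^2})$ lies on these curves for at most two $y>0$. By dominated convergence we may therefore differentiate~\eqref{eq:AX} under the integral sign in $\tau$ and $p$, and the derivatives are continuous. The substitutions $s=\sqrt{p^2+y^2}$ and then $s=\rho(r)$ give
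\[
A'(p)=\int_p^\infty\frac{pX'(s)}{\sqrt{s^2-p^2}}\,\der s=-\alpha(p).
\]
The second identity follows from $\rho^2=(\rho^2-p^2)+p^2$.
\end{proof}

\subsection{Angular orders and the counting formula}\label{sec:orders}

Fix a real spherical harmonic $Y\neq0$ of degree $l\geq1$. Its eigenvalue on the unit sphere is $k^2$, where $k=\sqrt{l(l+n-2)}$. Let $H_l$ be the space of functions $u(t)$, $\log R<t<0$, for which
\[
v(x)=u(\log\abs{x})\,Y(x/\abs{x})
\]
belongs to $H^1(M)$. This space does not depend on $c$. For such $v$ the quotient~\eqref{eq:rayleigh} is
\begin{equation}\label{eq:radial}
\frac{\int(u'^2+k^2u^2)\,w\,\der t}{\int u^2\rho^2\,w\,\der t},
\qquad w=\rho^{n-2},
\end{equation}
where $\rho$ is evaluated at $r=e^t$.

Let $\lambda_{l,1}\leq\lambda_{l,2}\leq\cdots$ be the min-max values of~\eqref{eq:radial} on $H_l$. The expansion in spherical harmonics is orthogonal for both the numerator and the denominator of~\eqref{eq:rayleigh}. Hence the $\lambda_{l,j}$ are the eigenvalues of the Neumann operator on a reducing subspace, and in particular
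\begin{equation}\label{eq:inclusion}
\lambda_{l,j}\in\spec(c).
\end{equation}
They obey the following one-dimensional Weyl law.

\begin{proposition}\label{prop:count}
For every $p>0$,
\[
\lim_{l\to\infty}\frac1k\,\#\{j;\lambda_{l,j}<k^2/p^2\}=\frac{A(p)}{\pi p}.
\]
\end{proposition}

\section{Proof of the Counting Formula (proposition~\ref{prop:count})}\label{sec:count}

We use Dirichlet--Neumann bracketing, as in~\cite[chapter~VI]{CH}. For a quadratic form $Q$ on a space $H$, let $\ind(Q,H)$ be the largest dimension of a subspace on which $Q$ is negative definite.

\begin{proof}[Proof of proposition~\ref{prop:count}]
By the min-max principle, the number to be estimated is $\ind(Q,H_l)$, where
\[
Q(u)=\int_{\log R}^0(au'^2-k^2bu^2)\,\der t,
\qquad a=w,\quad b=(\rho^2/p^2-1)\,w.
\]
If $R>0$, put $t_0=\log R$. If $R=0$, then $\rho(0)=0$ and we can choose a finite $t_0<0$ so that $b\leq0$ on $(-\infty,t_0]$. In either case $a$ and $b$ are continuous on $[t_0,0]$, $a$ is positive there, and the region $t<t_0$ contributes non-negatively to $Q$.

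Divide $[t_0,0]$ into finitely many intervals $I$. Let $a_I^+,b_I^+$ be the maxima and $a_I^-,b_I^-$ the minima of $a,b$ on $I$, and set
\[
Q_I^\pm(u)=\int_I(a_I^\pm u'^2-k^2b_I^\mp u^2)\,\der t.
\]
Then $Q\geq\sum_IQ_I^-$ on all of $H_l$, while $Q\leq\sum_IQ_I^+$ on its subspace $\bigoplus_IH_0^1(I)$. Therefore
\[
\sum_I\ind\bigl(Q_I^+,H_0^1(I)\bigr)
\leq\ind(Q,H_l)
\leq\sum_I\ind\bigl(Q_I^-,H^1(I)\bigr).
\]

The forms on the left are diagonalized by sine series and those on the right by cosine series. Their indices are the numbers of integers $j\geq1$, respectively $j\geq0$, with $a_I^\pm(\pi j/\abs{I})^2<k^2b_I^\mp$. After division by $k$, the two bounds thus converge as $l\to\infty$ to
\[
\frac1\pi\sum_I\abs{I}\,\bigl(b_I^\mp/a_I^\pm\bigr)_+^{1/2}.
\]
As the mesh of the partition tends to zero, uniform continuity shows that both of these sums tend to
\[
\frac1\pi\int_{t_0}^0(b/a)_+^{1/2}\,\der t=\frac{A(p)}{\pi p}.\qedhere
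\]
\end{proof}

\section{Proof of the Rigidity Theorems}\label{sec:rigidity}

In the first two subsections the speeds are as in theorem~\ref{thm:lsp}. The third subsection is independent of them.

\subsection{Conjugacy and periodicity}

The countable conjugacy condition is used only through the following consequence.

\begin{lemma}\label{lma:affine}
The action is not affine on any open subinterval of $(\rho(R),\rho(1))$.
\end{lemma}

\begin{proof}
If it were, $\alpha$ and $L$ would be constant on that interval by~\eqref{eq:generating}. Place the corresponding geodesics $\gamma_r\colon[-L,L]\to M$ in one plane, with their deepest points $\gamma_r(0)$ at $\theta=0$. They all have the same two ends, at $\theta=\pm\alpha$. The Jacobi field\footnote{This derivative exists and solves the linearized geodesic equation also when $c$ is only $C^{1,1}$. The geodesic vector field is then Lipschitz, and it is differentiable outside a null set of radii, in which $\gamma_r$ spends zero time. So one can pass to the limit in the integral equation for the difference quotients.} $\partial_r\gamma_r$ thus vanishes at the times $\pm L$ but not at time $0$. This gives conjugate ends for a whole interval of radii $r$, contradicting the countable conjugacy condition.
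\end{proof}

\begin{lemma}\label{lma:periodic}
For coprime positive integers $m$ and $q$, every critical value of
\begin{equation}\label{eq:F}
p\mapsto2qA(p)+2\pi mp
\end{equation}
on $(\rho(R),\rho(1))$ belongs to $\lsp(c)$. Moreover, $\lsp'(c)$ has Lebesgue measure zero.
\end{lemma}

\begin{proof}
A broken ray with angular momentum $p\in(0,\rho(1))$ is periodic if and only if $\alpha(p)=\pi m/q$ for some coprime positive $m$ and $q$. It then first closes after $q$ arcs, with length $2qL(p)$. By~\eqref{eq:generating}, the condition on $\alpha(p)$ says that $p$ is a critical point of~\eqref{eq:F}, and $2qL(p)$ is the critical value. This proves the first claim.

By Sard's theorem~\cite{Sard}, the critical values of a $C^1$ function of one real variable form a null set. Taking the union over $m$ and $q$, adding the primitive length of the radial rays, and including integer multiples still leaves a null set.
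\end{proof}

\subsection{Length spectral rigidity}

\begin{proof}[Proof of theorem~\ref{thm:lsp}]
Under either hypothesis the set $\Lambda=\bigcup_\tau\lsp(c_\tau)$ lies in $\lsp'(c_0)$. By lemma~\ref{lma:periodic} it has no interior. We claim that
\begin{equation}\label{eq:claim}
\partial_\tau A_\tau(p)=0\quad\text{whenever }p>\rho_\tau(R).
\end{equation}
This holds if $p\geq\rho_\tau(1)$, because there the non-negative $C^1$ function $A_\tau(p)$ vanishes.

Suppose that~\eqref{eq:claim} fails at a point $(\sigma,p_0)$. Choose a compact rectangle $J\times I$ centered at this point on which $\partial_\tau A_\tau(p)\neq0$ and $\rho_\tau(R)<p<\rho_\tau(1)$. Choose $\beta$ so that $A_\sigma(p)+\beta p$ has the same value at both ends of $I$; then $\beta>0$ by~\eqref{eq:generating}. This function is not constant on $I$ by lemma~\ref{lma:affine}, so its maximum or its minimum over $I$ differs from both endpoint values. That property survives small changes of $\beta$ and $\sigma$. Replacing $\beta$ by a nearby $\pi m/q$, with $m$ and $q$ coprime and positive, we find that the corresponding extreme value $E(\tau)$ of
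\[
2qA_\tau(p)+2\pi mp,\qquad p\in I,
\]
is attained in the interior of $I$ for all $\tau$ near $\sigma$. For these $\tau$ we have $E(\tau)\in\Lambda$ by lemma~\ref{lma:periodic}. But $E$ is continuous, and it is strictly monotone because $\partial_\tau A_\tau$ has a fixed sign on $J\times I$. Hence $\Lambda$ has interior. This contradiction proves~\eqref{eq:claim}.

Now fix any $\sigma$ and any $r\in(R,1)$. For $\tau$ near $\sigma$ we have $\rho_\tau(R)<\rho_\sigma(r)$, so $A_\tau=A_\sigma$ on $[\rho_\sigma(r),\infty)$ by~\eqref{eq:claim}. Lemma~\ref{lma:abel} gives $c_\tau(r)=c_\sigma(r)$. Thus $\tau\mapsto c_\tau(r)$ is locally constant, hence constant. The cases $r=R$ and $r=1$ follow by continuity.
\end{proof}

\subsection{Spectral rigidity}\label{sec:spec}

\begin{proof}[Proof of theorem~\ref{thm:spec}]
If $K^{-1}\leq c_\tau/c_\sigma\leq K$ on $[R,1]$, then the quotients~\eqref{eq:rayleigh} for the two speeds differ by a factor of at most $K^{2n-2}$. So do their min-max values $\lambda_{l,j}(\tau)$ and $\lambda_{l,j}(\sigma)$ on the fixed space $H_l$. We may let $K\to1$ as $\tau\to\sigma$, so each $\lambda_{l,j}(\tau)$ is continuous in $\tau$. By~\eqref{eq:inclusion} it takes values in the countable set $\spec(c_0)$, and therefore it is constant.

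Proposition~\ref{prop:count} now gives $A_\tau=A_0$ on $(0,\infty)$. By lemma~\ref{lma:abel} we have $c_\tau=c_0$ on $(R,1)$, and by continuity on $[R,1]$.
\end{proof}

\begin{remark}\label{rmk:union}
Isospectrality was used only to know that $\bigcup_\tau\lsp(c_\tau)$, respectively $\bigcup_\tau\spec(c_\tau)$, has no interior. Consider finitely many families, possibly with different $n$ and $R$, such that only the union of their spectra or length spectra is independent of $\tau$. This union is a null set, so every family is constant. In particular we recover~\cite[theorem~4.8]{HIK}.
\end{remark}

\begin{remark}\label{rmk:toroidal}
Consider an elastic ball or shell in $\R^3$ with shear modulus $\mu(r)$, density $d(r)$ and shear speed $c=\sqrt{\mu/d}$. The squared toroidal eigenfrequencies of angular order $l$ are the min-max values of
\[
\frac{\int\bigl[(rU'-U)^2+(l-1)(l+2)U^2\bigr]\mu(r)\,\der r}{\int U^2r^2d(r)\,\der r}.
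\]
The substitution $U(r)=ru(\log r)$ turns this into~\eqref{eq:radial} with $w=\mu r^3$ and $k^2=(l-1)(l+2)$. Section~\ref{sec:count} used only that $w$ is continuous and positive for $r>0$ and that $k\to\infty$. Hence theorem~\ref{thm:spec} holds for the toroidal spectrum with the same proof, provided that $\mu_\tau(r)$ and $d_\tau(r)$ are positive and continuous in $(\tau,r)$.
\end{remark}

\end{document}
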